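\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\id}{\,\mathrm{d}}
\newcommand{\vv}{\mathfrak v}
\newcommand{\zz}{\mathfrak z}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{defin}{Definition}

\begin{document}
\title{D'Atri Spaces and the Number of Ledger Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harmonic manifolds and D'Atri spaces are characterized by infinite sequences of curvature identities, the Ledger conditions. We prove that in every dimension, an explicit finite number of these conditions implies all the others. Consequently, the tube property of H.~Hotelling can be decided from finitely many Taylor coefficients of the volume of tubes. We also prove that a D'Atri space is locally determined by a jet of its curvature tensor at one point, whose order depends only on the dimension. Finally, we construct an $18$-dimensional nilmanifold that satisfies the first two odd Ledger conditions but is not a D'Atri space.
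\end{abstract}
\maketitle

\section{Introduction}

In 1969 J.~E.~D'Atri and H.~K.~Nickerson \cite{DN} began the study of Riemannian manifolds whose local geodesic symmetries preserve volume. These manifolds, now called D'Atri spaces, include the naturally reductive spaces and the harmonic manifolds; see \cite{KPV,BTV}. Expanding the volume density of the exponential map gives a sequence of curvature identities $L_2,L_3,L_4,\dots$, called the Ledger conditions. A manifold is harmonic if and only if it satisfies all of them, and it is a D'Atri space if and only if it satisfies those of odd order. The conditions involve covariant derivatives of the curvature of unbounded order.

The problem considered here is whether finitely many of the conditions suffice in a given dimension. As far as we know, this has been settled only in low dimensions and under homogeneity assumptions. L.~Vanhecke \cite{Van} showed that the even conditions imply the odd ones, which still leaves infinitely many. The classification of harmonic manifolds of dimension at most five, completed by Y.~Nikolayevsky \cite{Nik}, uses only the first few conditions. H.~Pedersen and P.~Tod \cite{PT} proved that in dimension three, $L_3$ implies the D'Atri property. By T.~Arias-Marco and O.~Kowalski \cite{AK}, $L_3$ and $L_5$ imply it for homogeneous four-manifolds. For locally homogeneous metrics, which depend on finitely many parameters, some finite number of conditions suffices by Hilbert's basis theorem. That argument is not available for arbitrary metrics.

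We use two ideas of B.~Csik\'os and M.~Horv\'ath \cite{CH1}, who studied the volume of tubes about curves. The first is that the Funk transform recovers the odd part of the volume density from tubes about bent curves. The second is that a polynomial which is constant along a family of rotations can be tested on a complex isotropic vector, where only its top frequencies survive. They used this to exclude symmetric spaces of higher rank. We combine these ideas with the observation behind Nikolayevsky's theorem \cite{Nik} that the density of a harmonic manifold is an exponential polynomial: along a geodesic, the determinant of the Jacobi tensor is a kernel of finite rank.

The paper is organized as follows. Section \ref{sec:density} collects the properties of this kernel. In Section \ref{sec:finite}, we solve the problem in all dimensions: the conditions of order at most
\[
\ell(n)=\frac{2}{n+1}\binom{2n}{n}-n+1
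\]
suffice, both for D'Atri spaces and for harmonic manifolds (Theorem \ref{thm:finite}). In Section \ref{sec:tubes}, we deduce finite order versions of the tube characterizations of \cite{CH1,CH2} (Theorem \ref{thm:tubes}).

It is an old open question whether every D'Atri space is locally homogeneous \cite{KPV}. We do not decide it. However, we prove in Section \ref{sec:jets} that the germs of $n$-dimensional D'Atri metrics are determined by jets of a fixed order (Theorem \ref{thm:jets}), so they cannot depend on arbitrary functions. Finite order relations for the Jacobi operator have been studied by T.~Jentsch \cite{Jen} for the smaller class of $\mathfrak C_0$-spaces.

Section \ref{sec:example} gives a lower bound. With the help of isotropic vectors, we show that $L_3$ and $L_5$ do not imply $L_7$ in any dimension $n\geq 18$, even for locally homogeneous compact manifolds (Theorem \ref{thm:example}). We know of no earlier example of this kind. The number $\ell(n)$ is not optimal, and we do not know whether the optimal number tends to infinity with $n$.

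All manifolds are smooth, connected and of dimension $n\geq2$, and we put $m=n-1$. Completeness is not assumed. We shall use the theorem of Z.~I.~Szab\'o \cite{Sz} that a metric satisfying $L_3$ is real analytic in normal coordinates.

\section{The volume density along a geodesic}\label{sec:density}

Let $\theta$ be the volume density function of the exponential map of $M$. Write its Taylor series as
\[
\theta(r\mathbf u)\sim\sum_{j\geq0}a_j(\mathbf u)r^j .
\]
On each tangent space, $a_j$ is a homogeneous polynomial of degree $j$, with $a_0=1$ and $a_1=0$.

\begin{defin}
The Ledger condition $L_j$ requires the coefficient of $r^j$ in $\log\theta(r\mathbf u)$ to be constant on the unit tangent bundle. For odd $j$, the constant is necessarily $0$.
\end{defin}

Thus $L_2,\dots,L_k$ hold if and only if $a_2,\dots,a_k$ are constant on the unit tangent bundle. The odd conditions of order at most $k$ hold if and only if $a_j=0$ for all odd $j\leq k$. The manifold is harmonic if $\theta(r\mathbf u)$ depends only on $r$ for unit vectors $\mathbf u$ and small $r$. It is a D'Atri space if $\theta$ is even near the zero section.

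Let $\gamma\colon I\to M$ be a unit speed geodesic, where $I$ is an open interval containing $0$. Fix a parallel orthonormal frame of $\gamma'^\perp$, and let $R(t)$ be the matrix of the Jacobi operator. Denote by $A(s,t)$ the matrix solution of
\[
\partial_t^2A+R(t)A=0,\qquad A(s,s)=0,\qquad \partial_tA(s,s)=\mathrm{Id}.
\]
Then
\begin{equation}\label{eq:detA}
\det A(s,t)=(t-s)^m\,\theta\big((t-s)\gamma'(s)\big).
\end{equation}

Identify the space of normal Jacobi fields with the symplectic space $\R^{2m}$ by $J\mapsto(J(0),J'(0))$. Let $\Lambda(s)\in\bigwedge^m\R^{2m}$ be the wedge product of the $m$ columns of $A(s,\cdot)$. It represents the Lagrangian subspace of Jacobi fields vanishing at $s$. We call a nonzero decomposable $m$-vector \emph{Lagrangian} if it represents a Lagrangian subspace. Such vectors are annihilated by contraction with the symplectic form, so they lie in a subspace of dimension
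\[
C=\binom{2m}{m}-\binom{2m}{m-2}=\frac1{n+1}\binom{2n}{n}.
\]
Note that $\ell(n)=2C-n+1$.

\begin{lem}\label{lem:wedge}
With the standard identification $\bigwedge^{2m}\R^{2m}=\R$, we have $\det A(s,t)=\Lambda(s)\wedge\Lambda(t)$.
\end{lem}
\begin{proof}
The linear map $(J(0),J'(0))\mapsto(J(t),J'(t))$ has determinant $1$. In the new coordinates, the $2m$ Jacobi fields in question form the matrix
$\left(\begin{smallmatrix}A(s,t)&0\\ \partial_tA(s,t)&\mathrm{Id}\end{smallmatrix}\right)$.
\end{proof}

In particular, $\det A(t,s)=(-1)^m\det A(s,t)$. By \eqref{eq:detA}, this is the well-known symmetry
\begin{equation}\label{eq:sym}
\theta\big(r\gamma'(s)\big)=\theta\big(-r\gamma'(s+r)\big).
\end{equation}
The proof of the next lemma follows Vanhecke's argument \cite{Van}.

\begin{lem}\label{lem:integrals}
If the odd Ledger conditions of order at most $k+1$ hold, then $a_j(\gamma'(s))$ is independent of $s$ for every geodesic $\gamma$ and every $j\leq k$.
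\end{lem}
\begin{proof}
Write $a_j(s)=a_j(\gamma'(s))$. For odd $j\leq k$, we have $a_j=0$. Let $j\leq k$ be even, and assume the claim for smaller indices. Equation \eqref{eq:sym} gives
\[
\sum_i a_i(s)r^i\sim\sum_i a_i(s+r)(-r)^i .
\]
Comparing the coefficients of $r^{j+1}$, we obtain $a_j'(s)=2a_{j+1}(s)=0$.
\end{proof}

\section{Finitely many Ledger conditions suffice}\label{sec:finite}

We can now answer the question of the introduction.

\begin{thm}\label{thm:finite}
Let $M$ be an $n$-dimensional Riemannian manifold.
\begin{enumerate}
\item[(i)] If $M$ satisfies the odd Ledger conditions of order at most $\ell(n)$, then $M$ is a D'Atri space.
\item[(ii)] If $M$ satisfies all Ledger conditions of order at most $\ell(n)$, then $M$ is harmonic.
\end{enumerate}
\end{thm}

The proof rests on the fact that a nonzero kernel of finite rank cannot vanish to high order along the whole diagonal.

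\begin{lem}\label{lem:rank}
Let $F(s,t)=\sum_{i=1}^{N}\varphi_i(s)\psi_i(t)$, where $\varphi_i$ and $\psi_i$ are real analytic on an interval $I$. If $\partial_t^jF(s,s)=0$ for all $s\in I$ and all $j<N$, then $F=0$.
\end{lem}
\begin{proof}
Decreasing $N$ if necessary, we may assume that the $\psi_i$ are linearly independent. As they are analytic, their Wronskian is nonzero on a dense subset of $I$. At the points of this subset, the equations $\sum_i\varphi_i(s)\psi_i^{(j)}(s)=0$, $0\leq j<N$, force $\varphi_i(s)=0$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
As $\ell(n)\geq3$, the metric is analytic in both cases, and so is the curve $\Lambda$ of any geodesic. Put $k=\ell(n)-1=2C-n$.

(i) By Lemma \ref{lem:wedge}, the function
\[
F(s,t)=(\partial_s+\partial_t)\det A(s,t)=\Lambda'(s)\wedge\Lambda(t)+\Lambda(s)\wedge\Lambda'(t)
\]
has the form required in Lemma \ref{lem:rank} with $N=2C$. On the other hand, \eqref{eq:detA} gives
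\[
F(s,t)=(t-s)^m\sum_{j\geq0}a_j'(s)(t-s)^j
\]
near the diagonal. By Lemma \ref{lem:integrals}, the terms with $j\leq k$ vanish. Hence $F$ vanishes along the diagonal to order at least $m+k+1=2C$, and so $F=0$. Thus $\theta(r\gamma'(s))$ does not depend on $s$. Combining this with \eqref{eq:sym}, we get $\theta(r\gamma'(s))=\theta(-r\gamma'(s))$ for small $r$.

(ii) Take two unit speed geodesics defined on the same interval, with Jacobi tensors $A$ and $\tilde A$. The function $\det A-\det\tilde A$ is again a sum of $2C$ products of analytic functions of $s$ and of $t$. Since $a_0,\dots,a_k$ are constant, it vanishes along the diagonal to order at least $2C$. It is therefore identically zero, which means that $\theta$ is radial.
\end{proof}

\begin{rem}
Apart from analyticity, the proof does not use that the metric is positive definite. The theorem holds with the same bound for analytic pseudo-Riemannian manifolds.
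\end{rem}

\section{Volume of tubes up to finite order}\label{sec:tubes}

Let $\mathcal T(\gamma,r)$ be the solid tube of small radius $r$ about an injective unit speed curve $\gamma\colon[0,l]\to M$. Following \cite{CH1}, we say that $M$ has the \emph{tube property} if $\vol(\mathcal T(\gamma,r))=V(r)\,l$ with a function $V$ independent of $\gamma$.

By \cite{VW} and \cite[Section 2]{CH1}, in any Riemannian manifold,
\begin{equation}\label{eq:tube}
\vol(\mathcal T(\gamma,r))=\int_0^l\big(\alpha(\gamma',r)-\beta(\gamma',\gamma'',r)\big)\id t,
\qquad
\beta(\mathbf u,\mathbf c,r)=\int_{\mathbf w\perp\mathbf u,\ \|\mathbf w\|\leq r}\langle\mathbf w,\mathbf c\rangle\,\theta(\mathbf w)\id\mathbf w ,
\end{equation}
where $\alpha$ is a smooth function of the unit vector $\gamma'$ and of $r$. We call $\beta$ the \emph{bending term}. Csik\'os and Horv\'ath proved that $\beta$ vanishes identically exactly in D'Atri spaces \cite{CH1}, and that the tube property holds exactly in harmonic manifolds \cite{CH1,CH2}. The next theorem shows that finitely many Taylor coefficients decide both properties.

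\begin{thm}\label{thm:tubes}
Let $M$ be an $n$-dimensional Riemannian manifold.
\begin{enumerate}
\item[(i)] We have $\beta(\mathbf u,\mathbf c,r)=O(r^{n+k+1})$ for all unit vectors $\mathbf u$ and all $\mathbf c\perp\mathbf u$ if and only if the odd Ledger conditions of order at most $k$ hold. If this is the case for $k=\ell(n)$, then $\beta=0$.
\item[(ii)] Suppose that there is a polynomial $V$ such that
\[
\vol(\mathcal T(\gamma,r))=V(r)\,l+O(r^{n+\ell(n)+1})
\]
for every curve $\gamma$ as above. Then $M$ is harmonic and has the tube property.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Let $S(\mathbf u)$ be the unit sphere of $\mathbf u^\perp$. The coefficient of $r^{n+j}$ in $\beta$ is
\[
\frac1{n+j}\int_{S(\mathbf u)}\langle\mathbf w,\mathbf c\rangle\,a_j(\mathbf w)\id\mathbf w .
\]
It vanishes for even $j$, and it does not change if a multiple of $\mathbf u$ is added to $\mathbf c$. For odd $j$, it is a multiple of the Funk transform of the even function $\langle\cdot,\mathbf c\rangle a_j$. The Funk transform is injective on even functions \cite{Gro}. Hence the coefficient vanishes for all $\mathbf u$ and $\mathbf c$ if and only if $a_j=0$. The last claim follows from Theorem \ref{thm:finite}(i).

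(ii) Apply the assumption to short arcs with prescribed velocity and acceleration. By \eqref{eq:tube}, the Taylor coefficients of $\alpha-\beta$ of order at most $n+\ell(n)$ are constant. As $\beta$ is linear in $\mathbf c$, those of $\beta$ vanish and those of $\alpha$ are constant. By (i) and Theorem \ref{thm:finite}(i), $M$ is a D'Atri space.

We compute $\alpha$ by the argument of \cite{CH2}. Move the geodesic half-ball of radius $r$ with axis $\mathbf u$ along the geodesic with initial velocity $\mathbf u$, using parallel transport in normal coordinates. In a D'Atri space its volume stays constant \cite[Proposition 1]{CH1}. So the rate $\alpha(\mathbf u,r)$ at which its flat face sweeps out volume equals the flux of the motion through its hemisphere.

Along the radial geodesic with unit direction $\mathbf w$, the velocity field of the motion is the Jacobi field with $J(0)=\mathbf u$ and $J'(0)=0$. Its radial component is the constant $\langle\mathbf u,\mathbf w\rangle$. Since $\theta$ is even, we obtain
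\[
\alpha(\mathbf u,r)=\frac{r^{n-1}}2\int_{\|\mathbf w\|=1}|\langle\mathbf u,\mathbf w\rangle|\,\theta(r\mathbf w)\id\mathbf w .
\]
The cosine transform is injective on even functions \cite{Gro}, so $a_j$ is constant on the unit tangent bundle for $j\leq\ell(n)$. By Theorem \ref{thm:finite}(ii), $M$ is harmonic. It has the tube property by \cite[Theorem 2]{CH1}.
\end{proof}

\section{D'Atri spaces are determined by finite jets}\label{sec:jets}

An analytic metric is determined near a point by all covariant derivatives of its curvature tensor at that point. For D'Atri spaces, a bounded number of them is enough.

\begin{thm}\label{thm:jets}
For every $n$, there is an integer $N$ with the following property. Let $M$ and $\tilde M$ be $n$-dimensional D'Atri spaces, and let $\phi\colon T_pM\to T_{\tilde p}\tilde M$ be a linear isometry that matches the curvature tensors and their covariant derivatives of order at most $N$. Then $\phi$ is the derivative of a local isometry.
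\end{thm}

The following lemma lets us recover the curve $\Lambda$ from the determinant alone. Here we use that the metric is positive definite.

\begin{lem}\label{lem:unique}
Fix $t\in I$. If $L$ is a Lagrangian $m$-vector such that $\Lambda(s)\wedge L=\det A(s,t)$ for all $s\in I$, then $L=\Lambda(t)$.
\end{lem}
\begin{proof}
Write $L$ as the wedge product of the columns of a Jacobi tensor $B$. As in Lemma \ref{lem:wedge}, we have $\Lambda(s)\wedge L=\pm\det B(s)$.

Since $L$ is Lagrangian, $B^TB'$ is symmetric. Hence $B'(t)$ maps $\ker B(t)$ isomorphically onto the orthogonal complement of the image of $B(t)$. It follows that the order of the zero of $\det B$ at $t$ equals $\dim\ker B(t)$. By \eqref{eq:detA}, this order is $m$, so $B(t)=0$. Thus $L$ is a multiple of $\Lambda(t)$, and the factor is $1$ by Lemma \ref{lem:wedge}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jets}]
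We first choose $N$. Consider the semialgebraic set of all
\[
(w_1,\dots,w_C,z_1,\dots,z_C,L)\in\big(\textstyle\bigwedge^m\R^{2m}\big)^C\times\R^C\times\bigwedge^m\R^{2m}
\]
such that $L$ is Lagrangian and $w_i\wedge L=z_i$ for all $i$. Whenever there is exactly one such $L$ for given $(w,z)$, denote it by $\Psi(w,z)$. By the Tarski--Seidenberg theorem \cite{BCR}, $\Psi$ is a semialgebraic map, and it depends only on $n$.

Each coordinate $\chi(x)$ of $\Psi(w,z)-\Psi(\tilde w,\tilde z)$ is a semialgebraic function of $x=(w,z,\tilde w,\tilde z)$. Describe the graphs of these functions by sign conditions on finitely many polynomials $P_i(x,y)$, of degree at most $d$, say. A graph contains no vertical interval. Therefore, for each $x$ in the domain of $\chi$, some $P_i(x,\cdot)$ is a nonzero polynomial that vanishes at $\chi(x)$. Put
\[
N=\binom{2C+d}{d}.
\]

Take unit speed geodesics with initial velocities $\mathbf u\in T_pM$ and $\phi(\mathbf u)$, defined on the same interval $I$, with parallel frames that correspond under $\phi$. Let $\Lambda$ and $\tilde\Lambda$ be their curves. The Jacobi operators have the same derivatives of order at most $N$ at $0$, so
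\begin{equation}\label{eq:contact}
\Lambda(t)-\tilde\Lambda(t)=O(t^{N+1}).
\end{equation}
We claim that $\Lambda=\tilde\Lambda$.

Let $\mathcal E$ be the span of the functions $t\mapsto\det A(s,t)$, $s\in I$. By Lemma \ref{lem:wedge}, $\dim\mathcal E\leq C$. The proof of Theorem \ref{thm:finite}(i) shows that $\partial_t\det A=-\partial_s\det A$, so $\mathcal E$ is invariant under differentiation. Define $\tilde{\mathcal E}$ in the same way. The polynomials of degree at most $d$ in the elements of $\mathcal E+\tilde{\mathcal E}$ form a space $\mathcal F$ of dimension at most $N$, which is also invariant under differentiation. By the Cayley--Hamilton theorem, its elements solve a linear differential equation of order at most $N$ with constant coefficients. Consequently, a nonzero element of $\mathcal F$ vanishes at $0$ to order less than $N$.

Choose $s_1,\dots,s_C\in I$ so that the vectors $w_i=\Lambda(s_i)$ span the linear hull of $\Lambda(I)$, and put $z_i(t)=\det A(s_i,t)\in\mathcal E$. Lemma \ref{lem:unique} gives $\Lambda(t)=\Psi(w,z(t))$. Similarly, $\tilde\Lambda(t)=\Psi(\tilde w,\tilde z(t))$.

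Let $\lambda(t)=\chi(x(t))$ be a coordinate of $\Lambda(t)-\tilde\Lambda(t)$. There is an index $i$ such that, for uncountably many $t$, the polynomial $P_i(x(t),\cdot)$ is nonzero and vanishes at $\lambda(t)$. By analyticity, we obtain an identity
\[
c_0(t)+c_1(t)\lambda(t)+\dots+c_d(t)\lambda(t)^d=0
\]
on $I$, where the $c_j\in\mathcal F$ are not all zero. Suppose that $\lambda\neq0$. Dividing by a power of $\lambda$, we may assume that $c_0\neq0$. But then $c_0=O(t^{N+1})$ by \eqref{eq:contact}, a contradiction. This proves the claim.

Put $A=A(0,\cdot)$, and let $D$ be the Jacobi tensor with $D(0)=\mathrm{Id}$ and $D'(0)=0$. For small $t\neq0$, the subspace represented by $\Lambda(t)$ is the graph of $-A(t)^{-1}D(t)$. Since the Wronskian $A'^TD-A^TD'$ equals $\mathrm{Id}$, we have
\[
(A^{-1}D)'=-(A^TA)^{-1}.
\]
Thus $\Lambda$ determines $t^{-2}A^TA$, which is the metric on $\mathbf u^\perp$ at the point $t\mathbf u$ in normal coordinates. The two analytic metrics therefore agree near the origin along every ray, and $\exp_{\tilde p}\circ\phi\circ\exp_p^{-1}$ is a local isometry.
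\end{proof}

\begin{cor}
The germs of $n$-dimensional D'Atri metrics, with a chosen orthonormal frame at the base point, are mapped injectively into a finite dimensional vector space by taking the components of $R,\nabla R,\dots,\nabla^NR$.
\end{cor}

\section{The first two odd conditions do not suffice}\label{sec:example}

In this section, we prove the following theorem.

\begin{thm}\label{thm:example}
For every $n\geq18$, there is a compact locally homogeneous Riemannian $n$-manifold that satisfies $L_3$ and $L_5$, but not $L_7$.
\end{thm}

By Theorem \ref{thm:tubes}(i), the bending term of such a manifold is $O(r^{n+7})$, although it is not identically zero.

\subsection{The volume density of a two-step nilpotent group}

Let $\vv$ be a Euclidean space, and let $\zz$ be a space of skew-symmetric endomorphisms of $\vv$, endowed with an inner product. Define a Lie algebra $\vv\oplus\zz$, in which $\zz$ is central, by
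\[
\langle[V,W],Z\rangle=\langle ZV,W\rangle .
\]
Consider the simply connected group with the corresponding left invariant metric. In the left invariant frame, the velocity of a geodesic has the form $(e^{tZ}V,Z)$; see \cite{Eb}. It is convenient to measure the density from the midpoint of the geodesic, so we put
\[
\Theta(V,Z)=\theta(e^{-Z/2}V,Z).
\]

For small $Z$, let $G$ be the inverse of the operator $-\partial_t^2+Z^2/4$ on $[-\frac12,\frac12]$ with Dirichlet boundary conditions. For $\eta\in\zz$, put $u_\eta(t)=e^{-tZ/2}\eta\,e^{tZ}V$. Define the symmetric bilinear form $H=H(V,Z)$ on $\zz$ by
\[
H(\eta,\eta')=\int_{-1/2}^{1/2}\langle Gu_\eta,u_{\eta'}\rangle\id t .
\]

\begin{lem}\label{lem:nil}
For small $Z$, we have
$\displaystyle\Theta(V,Z)=\det\Big(\int_{-1/2}^{1/2}e^{tZ}\id t\Big)\det(\mathrm{Id}+H)$.
\end{lem}
\begin{proof}
Let $(\xi,\zeta)$ be the components of a Jacobi field in the left invariant frame. Linearizing the geodesic equations, we obtain
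\[
\xi''-Z\xi'=\eta\,e^{tZ}V,\qquad \zeta'=\eta+[\xi,e^{tZ}V],
\]
where the constant $\eta\in\zz$ is the variation of $Z$. For the fields vanishing at $-\frac12$, the number $\Theta$ is the determinant of the map $(\xi'(-\frac12),\eta)\mapsto(\xi(\frac12),\zeta(\frac12))$.

Setting $\eta=0$, we find that the block $\xi'(-\frac12)\mapsto\xi(\frac12)$ has the first factor as its determinant. The Schur complement of this block is obtained by imposing $\xi(\frac12)=0$. Then $\xi=-e^{tZ/2}Gu_\eta$, and
\[
\langle\zeta(\tfrac12),\eta'\rangle=\langle\eta,\eta'\rangle-\int_{-1/2}^{1/2}\langle\xi,\eta'e^{tZ}V\rangle\id t=\langle\eta,\eta'\rangle+H(\eta,\eta').\qedhere
\]
\end{proof}

The form $H$ is quadratic in $V$, and the substitution $t\mapsto-t$ shows that it is even in $Z$. Write $H=H_0+H_2+\dots$, where $H_j$ has degree $j$ in $Z$.

We shall evaluate $H$ on complex vectors, extending the inner product bilinearly. Suppose that $V_1$, $V_2$, $\eta V_1$ and $\eta'V_2$ are eigenvectors of $Z$ with eigenvalues $i\sigma$, $i\tau$, $i\nu$ and $-i\nu$, respectively. Their contribution to $H(\eta,\eta')$ is $\langle\eta V_1,\eta'V_2\rangle$ times
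\[
\int_{-1/2}^{1/2}e^{i(\tau+\nu/2)t}\,\big(-\partial_t^2-\nu^2/4\big)^{-1}e^{i(\sigma-\nu/2)t}\id t .
\]
The operator $G_0=(-\partial_t^2)^{-1}$ satisfies
\[
\int G_01=\frac1{12},\qquad\int t\,G_0t=\frac1{720},\qquad\int t^2G_01=\frac1{240},\qquad\int(G_01)^2=\frac1{120}.
\]
Hence, up to terms of order four, the above factor equals $\frac1{12}+\delta(\sigma,\tau,\nu)$, where
\begin{equation}\label{eq:delta}
\delta(\sigma,\tau,\nu)=\frac{\sigma\tau}{360}+\frac{\nu(\sigma-\tau)}{720}+\frac{\nu^2}{720}-\frac{(\sigma+\tau)^2}{480}.
\end{equation}
In particular, $H_0=g/12$, where $g(\eta,\eta')=\langle\eta V,\eta'V\rangle$.

\subsection{The example}

Let $\vv=\R^8$, and let $e_1,e_2,f_1,\dots,f_5$ be the left multiplications by the seven imaginary octonion units. These are pairwise anticommuting orthogonal complex structures. Let $\zz$ be the space with orthonormal basis
\[
e_af_s,\qquad a=1,2,\quad s=1,\dots,5 .
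\]
The resulting group has dimension $18$. Its structure constants are integers, so it has a compact quotient. Taking products with flat tori does not affect the odd Ledger conditions. It is therefore enough to prove that this group satisfies $L_3$ and $L_5$ but not $L_7$.

The group $K=\mathrm{Spin}(2)\cdot\mathrm{Spin}(5)$ acts by isometric automorphisms, and $\mathrm{Spin}(5)\cong\mathrm{Sp}(2)$ is transitive on the unit sphere of $\vv$. Put $h_1=e_1f_1$ and $h_2=e_2f_2$. These are commuting complex structures, and each basis element of $\zz$ commutes or anticommutes with each of them. By the singular value decomposition, every $Z\in\zz$ is $K$-conjugate to some $xh_1+yh_2$, and we assume from now on that $Z$ has this form.

\begin{lem}\label{lem:L5}
The conditions $L_3$ and $L_5$ hold.
\end{lem}
\begin{proof}
The commutative algebra $\mathcal A=\mathrm{span}(1,h_1,h_2,h_1h_2)$ contains every function of $Z$. It is preserved by the map $X\mapsto\eta X\eta$ for each basis element $\eta$ of $\zz$. Therefore $\tr H=\langle BV,V\rangle$ for some $B\in\mathcal A$, and $\tr H$ is invariant under the geodesic flow $V\mapsto e^{sZ}V$. The quartic form $\tr g^2$ is $K$-invariant, so it is a multiple of $\|V\|^4$.

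By Lemma \ref{lem:nil}, the Taylor polynomial of degree $5$ of $\log\Theta$ consists of terms of $\tr H$, of the term $-\frac12\tr H_0^2$, and of even terms depending only on $Z$. Thus it is even and invariant under the flow. It follows that $\log\theta(V,Z)=\log\Theta(e^{Z/2}V,Z)$ has the same Taylor polynomial of degree $5$, and this polynomial has no odd terms.
\end{proof}

To disprove $L_7$, we test a first integral on an isotropic vector, in the manner of \cite[Sections 5 and 6]{CH1}. Take $x>y>0$, and put $\lambda=x+y$ and $\mu=x-y$. The complexification of $\vv$ is the sum of four two-dimensional spaces $\vv_{\varepsilon\varepsilon'}$, $\varepsilon,\varepsilon'\in\{+,-\}$, on which $h_1=\varepsilon i$ and $h_2=\varepsilon'i$. The bilinear inner product pairs $\vv_{\varepsilon\varepsilon'}$ only with $\vv_{-\varepsilon,-\varepsilon'}$. Consider the isotropic vectors
\begin{equation}\label{eq:V}
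V=X+Y,\qquad X\in\vv_{++},\quad Y\in\vv_{+-}.
\end{equation}
They satisfy $e^{sZ}V=e^{i\lambda s}X+e^{i\mu s}Y$.

\begin{lem}\label{lem:isotropic}
If $L_7$ holds, then $\tr(H_0H_2)=0$ for every $V$ of the form \eqref{eq:V}.
\end{lem}
\begin{proof}
By Lemmas \ref{lem:integrals} and \ref{lem:L5}, the Taylor polynomial of degree $6$ of $\log\theta$ is invariant under the geodesic flow. Hence it coincides with that of $\log\Theta$. Its component of degree $4$ in $V$ and degree $2$ in $Z$ is $-\tr(H_0H_2)$. So this quartic form of $V$ is invariant under $e^{sZ}$, and the same holds for its complexification. Its value at $e^{i\lambda s}X+e^{i\mu s}Y$ is a sum of exponentials in $s$ with positive frequencies. Such a sum is constant only if it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
We show that the conclusion of Lemma \ref{lem:isotropic} fails. Let $V$ be as in \eqref{eq:V}, and put
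\[
p_{rs}=\langle V,e_1e_2f_rf_sV\rangle\qquad(r\neq s).
\]
The diagonal entries of $g$ vanish, because $V$ is isotropic. The product of two anticommuting basis elements is skew-symmetric, so their entry vanishes too. The remaining entries are $g(e_2f_r,e_1f_s)=\pm p_{rs}$ with $r\neq s$.

Inspecting the eigenspaces, we see that $p_{1s}=0$ and that, for $r,s\geq3$,
\[
p_{2s}=2\langle X,e_1e_2f_2f_sY\rangle,\qquad p_{rs}=p^X_{rs}+p^Y_{rs},
\]
where $p^X_{rs}$ and $p^Y_{rs}$ are the values of $p_{rs}$ at $X$ and at $Y$. Since $\tr g^2$ is a multiple of $\langle V,V\rangle^2$, the sum $\sum_{r<s}p_{rs}^2$ vanishes at $X$, at $Y$ and at $X+Y$. Therefore
\begin{equation}\label{eq:Pi}
\sum_{3\leq r<s}(p^X_{rs})^2=\sum_{3\leq r<s}(p^Y_{rs})^2=0,\qquad
2\sum_{3\leq r<s}p^X_{rs}p^Y_{rs}=-\Pi,\quad\text{where }\ \Pi=\sum_{s=3}^5p_{2s}^2 .
\end{equation}

For $s\geq3$, the operator $e_2f_s$ reverses only $\varepsilon'$, and $e_1f_s$ reverses only $\varepsilon$. The operator $e_1f_2$ reverses both signs, and $e_2f_2$ reverses neither. Hence, for distinct $r,s\geq3$, and with the same signs as in $g$,
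\begin{align*}
H_2(e_2f_2,e_1f_s)&=\pm\tfrac12p_{2s}\big(\delta(\lambda,\mu,\lambda)+\delta(\mu,\lambda,\mu)\big),\\
H_2(e_2f_s,e_1f_2)&=\pm\tfrac12p_{2s}\big(\delta(\lambda,\mu,\mu)+\delta(\mu,\lambda,\lambda)\big),\\
H_2(e_2f_r,e_1f_s)&=\pm\big(p^X_{rs}\,\delta(\lambda,\lambda,\mu)+p^Y_{rs}\,\delta(\mu,\mu,\lambda)\big).
\end{align*}
By \eqref{eq:delta}, half the sum of the four values of $\delta$ in the first two lines is
\[
\frac{\lambda\mu}{180}+\frac{\lambda^2+\mu^2}{720}-\frac{(\lambda+\mu)^2}{240},
\]
while the two values in the third line add up to $-(\lambda^2+\mu^2)/240$. The first of these quantities exceeds the second by $(\lambda-\mu)^2/720$. Using \eqref{eq:Pi}, we obtain
\[
\tr(H_0H_2)=\frac{2}{12}\cdot\frac{(\lambda-\mu)^2}{720}\,\Pi .
\]

It remains to choose $X$ and $Y$ with $\Pi\neq0$. The operator $f_4f_5$ preserves each space $\vv_{\varepsilon\varepsilon'}$. It has two distinct eigenlines there, since it anticommutes with $f_3f_4$, which also preserves these spaces. Let $Y\in\vv_{+-}$ be an eigenvector of $f_4f_5$, and put $T_s=e_1e_2f_2f_s$.

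The operator $T_3$ commutes with $f_4f_5$, whereas $T_4$ and $T_5$ anticommute with it. Thus $T_3Y$ spans one eigenline in $\vv_{--}$, and $T_4Y$ and $T_5Y$ lie in the other. Choose $X\in\vv_{++}$ orthogonal to the second line, with $\langle X,T_3Y\rangle=1$. Then $\Pi=4$. As $\lambda\neq\mu$, we have $\tr(H_0H_2)\neq0$, so $L_7$ fails by Lemma \ref{lem:isotropic}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} T.~Arias-Marco and O.~Kowalski, Classification of 4-dimensional homogeneous D'Atri spaces, \emph{Czechoslovak Math. J.} 58 (2008), 203--239.

\bibitem{BTV} J.~Berndt, F.~Tricerri and L.~Vanhecke, \emph{Generalized Heisenberg Groups and Damek--Ricci Harmonic Spaces}, Lecture Notes in Math. 1598, Springer, 1995.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{CH1} B.~Csik\'os and M.~Horv\'ath, Harmonic manifolds and the volume of tubes about curves, \emph{J. London Math. Soc.} 94 (2016), 141--160.

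\bibitem{CH2} B.~Csik\'os and M.~Horv\'ath, Harmonic manifolds and tubes, \emph{J. Geom. Anal.} 28 (2018), 3458--3476; arXiv:1705.00311.

\bibitem{DN} J.~E.~D'Atri and H.~K.~Nickerson, Divergence-preserving geodesic symmetries, \emph{J. Differential Geom.} 3 (1969), 467--476.

\bibitem{Eb} P.~Eberlein, Geometry of 2-step nilpotent groups with a left invariant metric, \emph{Ann. Sci. \'Ecole Norm. Sup.} 27 (1994), 611--660.

\bibitem{Gro} H.~Groemer, \emph{Geometric Applications of Fourier Series and Spherical Harmonics}, Cambridge University Press, 1996.

\bibitem{Jen} T.~Jentsch, The minimal polynomial of a Riemannian $\mathfrak C_0$-space, arXiv:2601.08827.

\bibitem{KPV} O.~Kowalski, F.~Pr\"ufer and L.~Vanhecke, D'Atri spaces, in: \emph{Topics in Geometry}, Birkh\"auser, 1996, 241--284.

\bibitem{Nik} Y.~Nikolayevsky, Two theorems on harmonic manifolds, \emph{Comment. Math. Helv.} 80 (2005), 29--50.

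\bibitem{PT} H.~Pedersen and P.~Tod, The Ledger curvature conditions and D'Atri geometry, \emph{Differential Geom. Appl.} 11 (1999), 155--162.

\bibitem{Sz} Z.~I.~Szab\'o, Spectral theory for operator families on Riemannian manifolds, \emph{Proc. Sympos. Pure Math.} 54, Part 3 (1993), 615--665.

\bibitem{Van} L.~Vanhecke, A note on harmonic spaces, \emph{Bull. London Math. Soc.} 13 (1981), 545--546.

\bibitem{VW} L.~Vanhecke and T.~J.~Willmore, Interaction of tubes and spheres, \emph{Math. Ann.} 263 (1983), 31--42.

\end{thebibliography}
\end{document}
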